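\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{A universal obstruction to continuous replica symmetry breaking in the generalized $p$-spin glass model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $p$-spin glass in which Ising spins are replaced by an arbitrary traceless diagonal operator $\hat U$. Replica calculations suggested that, when $\hat U$ has no reflection symmetry, replica symmetry can break continuously at any finite $p$. We prove that this is impossible once $p$ exceeds an absolute constant, which is independent of the operator, its dimension and the temperature. For each fixed operator we also locate the first transition at large $p$. It has a latent heat unless $\hat U^2$ is a multiple of the identity. Outside a borderline case, two numbers read from the spectrum decide whether it leads directly to the glass or to a second replica symmetric phase.
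\end{abstract}

\section{Introduction}

Mean-field spin glasses offer two standard ways of losing replica symmetry. In the Sherrington--Kirkpatrick model \cite{SK} the replicon eigenvalue of the replica symmetric (RS) solution passes through zero \cite{AT}, and the Parisi solution \cite{Parisi} branches off continuously. In the Ising model with $p\ge3$ interacting spins, a one-step replica symmetry breaking (1RSB) solution appears with a jump of the overlap \cite{Gardner}. The zero-field phase diagram of the latter model has recently been proved by Zhou \cite{Zhou}. According to the replica analysis of \cite{OF}, a strong enough external field restores the continuous transition.

The $p$-spin model serves as a prototype of structural glasses \cite{KT}. To describe orientational glasses one replaces the spin by a traceless diagonal operator $\hat U$, for instance a molecular quadrupole moment \cite{STC}. Such an operator need not have reflection symmetry, that is, the traces of its odd powers need not vanish. The asymmetry then acts somewhat like a field that the system generates itself.

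Schelkacheva and Chtchelkatchev \cite{SC} analysed this model near the temperature $T_0$ at which the replicon vanishes. They expressed the 1RSB parameter $m_1(T_0)$ through the RS solution and found two scenarios. If $m_1(T_0)\le1$ the transition is continuous, and otherwise the overlap jumps at the temperature where $m_1=1$. They concluded that without reflection symmetry the continuous scenario may occur at any finite $p$. In later work the two scenarios were separated by a model-dependent value $p_c$, equal to $3.3$ for the quadrupole with angular momentum $1$ \cite{TSC,SC17}. To my knowledge it has remained unknown whether $p_c$ can be made arbitrarily large by the choice of $\hat U$. Moreover, a local expansion does not decide whether the bifurcation point is an equilibrium state. For the failure of the local criterion in mixed Ising models see \cite{MS}.

Theorem~\ref{t1} below answers the question for equilibrium states. There is one number $p_*$ such that, for $p\ge p_*$, no traceless operator has a continuous transition out of an RS phase at any temperature. In fact the replicon eigenvalue stays exponentially close to $1$. The operator may depend on $p$, and it may have nearly degenerate levels or very large eigenvalues of very small weight. This uniformity is the main difficulty.

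Theorem~\ref{t2} describes what happens for a fixed operator and large finite $p$. If the largest and smallest eigenvalues are not opposite, neither scenario of \cite{SC} takes place: the system enters the glass through a transition with latent heat. First-order transitions of this kind were found for reflection symmetric integer spins at $p=\infty$ \cite{Mottishaw,BT}, where the model reduces to a variant of the random energy model \cite{Derrida}.

The starting point is the Parisi formula for general spins \cite{Pan,CM,Chen}. The stability criterion of Lemma~\ref{l2} adapts known arguments for Ising spins \cite{AC,JT,Mourrat}. Related criteria in terms of a Gaussian channel appear in \cite{LMLKZ,CHL}. The new step is to combine this criterion with the condition $\operatorname{Tr}\hat U=0$ in estimates that do not depend on the spectrum.

\section{The generalized $p$-spin model}

\subsection{Basic equations}

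Let $\hat U\ne0$ be a traceless diagonal $d\times d$ matrix, let $p\ge3$, and let
\begin{equation}
H=-\frac{J}{\sqrt{2N^{p-1}}}\sum_{i_1,\dots,i_p=1}^N g_{i_1\dots i_p}\hat U_{i_1}\cdots\hat U_{i_p},
\end{equation}
where the $g_{i_1\dots i_p}$ are independent standard Gaussian variables. This is the model of \cite{SC}, up to terms with repeated indices that do not affect the free energy. Put
\[
\beta^2=\frac{J^2}{2(k_BT)^2},\qquad \xi(s)=\beta^2s^p .
\]
The symbol $\tr$ denotes the normalized trace. It is the average over a random eigenvalue $U$, whose law we call $\rho$. The function
\[
f(\beta)=\lim_{N\to\infty}N^{-1}\E\ln\tr e^{-H/k_BT}
\]
is convex and nonnegative, and the entropy per site is $\ln d+f-\beta f'$.

Take $w\ge0$ and a compactly supported probability measure $\zeta$ on $[0,\infty)$, and put $\alpha(s)=\zeta([0,s])$. Let $\Psi$ solve
\begin{equation}\label{pde}
\Psi_s+\tfrac12\xi''(s)\bigl(\Psi_{hh}+\alpha\Psi_h^2\bigr)=0,
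\end{equation}
with $\Psi(s,h)=\ln\tr\exp\{hU+\frac12[\xi'(w)-\xi'(s)]U^2\}$ for $s\ge\max\supp\zeta$. The Parisi functional is
\[
P(w,\zeta)=\Psi(0,0)+\frac{p-1}{2}\Bigl(\int\xi\,d\zeta-\xi(w)\Bigr).
\]
For $\zeta=m_1\delta_{r_1}+(1-m_1)\delta_{r_1+v_1}$ it is the 1RSB functional of \cite{SC}, up to sign and the constant $\ln d$.

Write $R=N^{-1}\sum_iU_i^2$. We use the Parisi formula in the following form, valid for even and odd $p$ (\cite{CM}; see Section~1 of \cite{Chen}):
\begin{align}
\inf_\zeta P(w,\zeta)&=\lim_{N\to\infty}\frac1N\E\ln\tr\exp\Bigl\{-\frac{H}{k_BT}-\frac N2\bigl[\xi(R)-\xi(w)-\xi'(w)(R-w)\bigr]\Bigr\},\label{par1}\\
f(\beta)&=\max_{w\ge0}\inf_\zeta P(w,\zeta).\label{par2}
\end{align}
An \emph{equilibrium} is a pair $(w,\zeta)$ in which $w$ attains the maximum and $\zeta$ attains the infimum. It is RS if $\zeta=\delta_q$.

The square bracket in \eqref{par1} is positive for $R\ne w$. Together with Gaussian concentration this gives the following property of a maximizer $w$:
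\begin{equation}\label{restr}
\text{restricting the trace to $|R-w|\le\delta$ does not change $f$, for any $\delta>0$.}
\end{equation}
In particular $w>0$, since the annealed free energy of the set $R\le\delta$ is negative for small $\delta$.

For $\zeta=\delta_q$ introduce a standard Gaussian variable $z$ and set
\[
a=\xi'(q),\qquad \mu=\tfrac12[\xi'(w)-a],\qquad h=\sqrt a\,z,\qquad \Phi(h)=\ln\tr e^{hU+\mu U^2}.
\]
Let $\av{\cdot}$ be the average in the single-site law $\nu_h=e^{hU+\mu U^2-\Phi}\rho$. Its mean and variance are $M=\Phi'$ and $\chi=\Phi''$. We have
\[
P(w,\delta_q)=\E\Phi-\tfrac12(p-1)[\xi(w)-\xi(q)].
\]
An RS equilibrium satisfies the usual equations
\begin{equation}\label{rs}
q=\E M^2,\qquad w=\E\av{U^2}.
\end{equation}
The first follows from $\partial_aP=(q-\E M^2)/2$, also at the endpoint $q=0$. For the second, note that $\inf_\zeta P+(p-1)\xi(w)/2$ is a convex function of $\xi'(w)/2$ by \eqref{par1}. At the maximizer it is touched from above by $P(w,\delta_q)+(p-1)\xi(w)/2$ and by $f+(p-1)\xi(w)/2$. Their slopes, $\E\av{U^2}$ and $w$, must therefore agree.

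Thus $w-q=\E\chi>0$ and $\mu>0$. Since $\tr U=0$, Jensen's inequality gives
\begin{equation}\label{pos}
\Phi(h)>0\quad\text{for all }h.
\end{equation}
Let $k(h)=hM+\mu\av{U^2}-\Phi\ge0$ be the relative entropy of $\nu_h$ with respect to $\rho$. Gaussian integration by parts and \eqref{rs} give
\begin{equation}\label{K}
f+\E k=K,\qquad K:=\tfrac12\bigl[\xi(w)-\xi(q)+a(w-q)\bigr].
\end{equation}
In particular $\E k\le K$ and $f\le K$.

The free energy also controls the tails of the spectrum.

\begin{lemma}\label{l1}
For every $u>0$ and either sign, $\rho(\pm U\ge u)\le\exp\bigl(f-\beta u^p/(5\sqrt p)\bigr)$.
\end{lemma}

\begin{proof}
Replacing $\hat U$ by $-\hat U$ does not change the law of $H$, so take the plus sign and suppose $\omega=\rho(U\ge u)>0$. Restrict the first $(1-1/p)N$ sites to $U\ge u$. By Jensen's inequality we may average over these sites outside the logarithm. We may also drop every coupling that does not have exactly one index among the other $N/p$ sites.

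Those sites are then independent. Each feels a Gaussian field $y$ of variance at least $p\beta^2u^{2p-2}/e$. Now $\ln\tr e^{yU}\ge0$ for all $y$, and $\ln\tr e^{yU}\ge yu+\ln\omega$ for $y>0$. Hence
\[
f\ge\Bigl(1-\frac1p\Bigr)\ln\omega+\frac1p\Bigl(\beta u^p\sqrt{\frac{p}{2\pi e}}+\frac12\ln\omega\Bigr)\ge\ln\omega+\frac{\beta u^p}{5\sqrt p}.\qedhere
\]
\end{proof}

\subsection{Stability of the replica symmetric solution}

The replicon eigenvalue of \cite{SC} is
\[
\lambda=1-\xi''(q)\,\E\chi^2 .
\]
It tests only perturbations with overlaps near $q$, and we need a test for all perturbations. Let $I_h(\gamma)$ be the mutual information between $U\sim\nu_h$ and $\sqrt\gamma\,U+z'$, where $z'$ is an independent standard Gaussian variable. The next lemma is proved in Appendix~A.

\begin{lemma}\label{l2}
Fix any $\beta,w,q$. There is a $C^1$ function $\Gamma$ on $[0,\infty)$ with
\[
\Gamma(q)=\E M^2,\quad \Gamma'(q)=1-\lambda,\quad \Gamma\le\E\av{U^2},\quad 0\le\Gamma'\le\xi''\,\E\av{U^4},
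\]
and $\Gamma(s)=\E\av{U^2}-2\E I_h'(\xi'(s)-a)$ for $s\ge q$. Put
\[
G(u)=\frac12\int_q^u\xi''(s)[\Gamma(s)-s]\,ds .
\]
Then, for every $\zeta$,
\begin{equation}\label{tangent}
P(w,\zeta)-P(w,\delta_q)\ge-\int G\,d\zeta .
\end{equation}
If $\delta_q$ minimizes $P(w,\cdot)$, then $G(u)\le0$ for all $u\ge q$.
\end{lemma}

At an RS equilibrium $\Gamma(q)=q$. Letting $u\downarrow q$ gives $\lambda\ge0$ (for $q=0$ we have $\lambda=1$). With the Gaussian Poincar\'e inequality this yields
\begin{equation}\label{AT}
\operatorname{Var}M\le a\,\E\chi^2\le\frac{q}{p-1}.
\end{equation}
Taking $u=w$ and using the capacity bound for the Gaussian channel, we get
\begin{equation}\label{D}
D:=K-a(w-q)\le\E I_h(2\mu)\le\tfrac12\ln(1+2\mu w).
\end{equation}

\begin{theorem}\label{t1}
There is an absolute constant $p_*$ with the following property. For every $p\ge p_*$, every traceless $\hat U\neq0$ and every $\beta>0$, each RS equilibrium $(w,\delta_q)$ satisfies
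\[
q\le0.61\,w,\qquad \lambda\ge1-0.61^{\,p}.
\]
Moreover, let $(w',\zeta)$ be an equilibrium at $\beta'$ that is not RS. If $(\beta',w')$ is sufficiently close to $(\beta,w)$, then
\[
\max\supp\zeta>\Bigl(1-\frac{4\ln p}{p}\Bigr)w .
\]
\end{theorem}

At a continuous transition there are non-RS equilibria whose $w$ converges and whose $\supp\zeta$ shrinks to a point. By continuity of $P$ and $f$, their limit is an RS equilibrium. The theorem therefore excludes such transitions. It also shows that when replica symmetry breaks with $w$ continuous, as in the scenario $m_1=1$, the largest overlap jumps by at least $(0.39-4p^{-1}\ln p)w$.

\begin{proof}
Rescale $\hat U$ and $\beta$ so that $w=1$, and choose the sign of $\hat U$ so that $\E M\ge0$. We have $2\mu=p\beta^2(1-q^{p-1})$ and $K\ge\frac12[\xi(1)-\xi(q)]$. Also $K\le\xi(1)-\xi(q)$ by convexity, and $\xi'\le\xi''/(p-1)$ on $[0,1]$. Hence
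\begin{equation}\label{Kmu}
\frac\mu p\le K\le\frac{2\mu}{p-1}.
\end{equation}

\emph{Step 1: $q\le0.609$ for large $p$.} Suppose not. Then there is a sequence of RS equilibria with $p\to\infty$ and $q\to q_\infty\ge0.609$, in which $\hat U$ and $\beta$ vary arbitrarily. By \eqref{AT}, $M\to\sqrt{q_\infty}$ in $L^2$. Below, $c$ and $C$ are positive constants independent of $p$.

By \eqref{pos}, the equation $\mu u^2+hu=\Phi(h)$ has two roots $u_-<0<u_+$. In terms of them,
\begin{equation}\label{ell}
\nu_h=e^{\ell}\rho,\qquad \ell=\mu(U-u_-)(U-u_+),\qquad \av\ell=k .
\end{equation}

We first show that $K$ stays away from zero. Let $\tau$ be the total variation distance between $\nu_h$ and $\rho$. Since $\tr U=0$, we have $M=\sum_uu[\nu_h(u)-\rho(u)]$. Only eigenvalues with $u>u_+$ or $u_-<u<0$ give positive terms, so by the Cauchy--Schwarz inequality
\[
M\le\sqrt{\av{U^2}\tau}+|u_-|\tau .
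\]
If $h\le0\le M$, then $u_++u_-\ge0$, and $k\ge0$ gives $u_-^2\le u_+|u_-|=\Phi/\mu\le\av{U^2}$. Thus $M^2\le4\av{U^2}\tau$. Pinsker's inequality $k\ge2\tau^2$ now gives $k\ge M^4/(8\av{U^2}^2)$.

The event $\{h\le0,\ M\ge\frac12,\ \av{U^2}\le4\}$ has probability at least $\frac14-o(1)$. By \eqref{K} and \eqref{Kmu},
\begin{equation}\label{Kc}
K\ge c,\qquad \mu\ge cp .
\end{equation}

After passing to a subsequence, one of two alternatives holds.
\begin{itemize}
\item The random field is weak: $a(1-q)/K\to0$. Then $\nu_h$ concentrates near $\pm1$. Appendix~B shows that the entropy of the sign is too small to satisfy both \eqref{K} and \eqref{D}.
\item The random field is strong: $a(1-q)\ge cK$. Appendix~C obtains incompatible upper and lower bounds on $\mu/\sqrt a$.
\end{itemize}
Both are impossible, which completes Step 1. From now on all constants are absolute.

\emph{Step 2: the replicon.} Since $q\le0.609$,
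\[
D=\tfrac12\beta^2\bigl[1-q^p-pq^{p-1}(1-q)\bigr]\ge\beta^2/4
\]
for large $p$. By \eqref{D}, $\beta^2\le2\ln(1+p\beta^2)$, so $\beta^2\le C\ln p$.

Put $V=\beta|U|^p/(5\sqrt p)$. Lemma~\ref{l1} and $f\le K\le\beta^2$ give $\rho(V\ge v)\le2e^{\beta^2-v}$. For $|U|\ge2$ and large $p$ we have $|U|^{p-2}\ge20p^{3/2}\beta$. For such $U$,
\[
\tfrac12p\beta^2U^2\le V/4-\beta^2,\qquad \beta^2U^4\le25pV^2 .
\]
By \eqref{pos}, $\E\nu_h\le\E e^{hU+\mu U^2}\rho=e^{p\beta^2U^2/2}\rho$. Therefore
\[
\beta^2\E\av{U^4}\le16\beta^2+25p\,e^{-\beta^2}\tr\bigl(V^2e^{V/4}\bigr)\le Cp,
\]
and
\begin{equation}\label{slope}
\xi''(s)\,\E\av{U^4}\le Cp^3s^{p-2}.
\end{equation}
At $s=q$ this gives $1-\lambda\le Cp^3\,0.609^{p-2}\le0.61^p$.

\emph{Step 3: nearby equilibria.} Let $s_*=1-4p^{-1}\ln p$. For large $p$ the right side of \eqref{slope} is below $\frac12$ on $[0,s_*]$.

At fixed $\beta$ and $w$, the function $\E M^2-q$ is nonnegative at $q=0$. Its derivative in $q$ is $\xi''(q)\E(\chi^2-2M^2\chi)-1\le-\lambda<0$ at our equilibrium. So for $(\beta',w')$ near $(\beta,1)$ it has a zero $q'$ near $q$.

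Apply Lemma~\ref{l2} at $(\beta',w',q')$. By continuity $\Gamma'<1$ on $[0,s_*]$, and $\Gamma(q')=q'$. Hence $G<0$ on $[0,s_*]\setminus\{q'\}$. By \eqref{tangent}, no measure on $[0,s_*]$ other than $\delta_{q'}$ can minimize $P(w',\cdot)$.
\end{proof}

\subsection{The transition for a fixed operator}

Now fix $\hat U$ and normalize it so that $\max|U|=1$ and $1$ is an eigenvalue. Assume $\hat U^2\ne1$, since otherwise we have the Ising model. Let $\rho_\pm=\rho(U=\pm1)$ and $\Sigma(n)=-n\ln n-(1-n)\ln(1-n)$. Define
\[
A=-\ln(\rho_++\rho_-),\qquad S=\Sigma\Bigl(\frac{\rho_-}{\rho_++\rho_-}\Bigr),\qquad \psi(m)=\ln(\rho_+^m+\rho_-^m).
\]
Here $A>0$ is the entropy cost of confining a spin to the extreme eigenvalues, and $S$ is the entropy of its sign after confinement.

\begin{theorem}\label{t2}
Let $\varepsilon>0$. For all sufficiently large $p$ there is $\beta_c\in(0,\infty)$ with the following properties.
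\begin{enumerate}
\item[(a)] For $\beta<\beta_c$ every equilibrium is RS and has $|w-\tr U^2|<\varepsilon$. For $\beta>\beta_c$ every equilibrium has $w>1-\varepsilon$. At $\beta_c$ the entropy per site drops by at least $A-\varepsilon$.
\item[(b)] If $A>S$, no equilibrium with $\beta>\beta_c$ is RS.
\item[(c)] If $A<S$, every equilibrium with $\beta_c^2<\beta^2\le2S-\varepsilon$ is RS, and none with $\beta^2\ge2S+\varepsilon$ is RS.
\item[(d)] As $p\to\infty$, $\beta_c^2\to\sup_{0<m\le1}\bigl[-2\psi(m)/m^2\bigr]$. The limit equals $2A$ if $A<S$, and it is infinite if $\rho_-=0$. In all cases $\beta_c=O(\sqrt p)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $w_1\in(\tr U^2,1)$ let $c_1>0$ be the least relative entropy, with respect to $\rho$, of a law under which $U^2$ has mean at least $w_1$. Since $c_1\to A$ as $w_1\to1$, we can fix $w_1>1-\varepsilon$ with $c_1>A-\varepsilon/2$. Call a maximizer $w$ in \eqref{par2} \emph{low} if $w\le w_1$, and \emph{high} otherwise. Let $f_\delta$ be the restricted free energy in \eqref{restr}, defined as an upper limit. It is convex in $\beta$ and does not exceed $f$.

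Suppose there is a low maximizer at $\beta$. Bounding the maximum of $d^N$ Gaussian variables gives $f\le\beta w_1^{p/2}\sqrt{2\ln d}$. Lemma~\ref{l1} with $u=1$ then implies, for large $p$,
\[
\beta\le\bar\beta:=6\sqrt p\,\ln(1/\rho_+).
\]
By Gaussian integration by parts, the slope of $f_\delta$ is at most $2\beta(w_1+\delta)^p$. Since $f_\delta$ touches $f$ at $\beta$,
\begin{equation}\label{low}
f'(\beta-)\le2\beta w_1^p .
\end{equation}

Suppose there is a high maximizer at $\beta$. For small $\delta$, the Chernoff bound gives $f_\delta(0)\le-c_1$, while $f_\delta(\beta)=f(\beta)\ge0$. Convexity and the annealed bound give, respectively,
\begin{equation}\label{high}
\beta f'(\beta+)\ge c_1,\qquad \beta^2w^p\ge2c_1 .
\end{equation}

Now $\bar\beta^2w_1^p\to0$ and $f'$ is nondecreasing. Hence a high maximizer cannot occur at a smaller $\beta$ than a low one. So there is $\beta_c\in[\sqrt{2c_1},\bar\beta]$ with only low maximizers below it and only high maximizers above it. By \eqref{low} and \eqref{high}, the entropy drops at $\beta_c$ by at least $c_1-2\bar\beta^2w_1^p>A-\varepsilon$.

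For a low maximizer, $\xi'$ and $\xi''$ are exponentially small on $[0,w_1]$. Uniformly in $q\in[0,w_1]$ we therefore have $\E M^2\to0$ and $\E\av{U^2}\to\tr U^2<w_1$. In particular, some $q\in[0,w_1]$ solves $q=\E M^2$. For this $q$, Lemma~\ref{l2} gives $\Gamma'<1$ on $[0,w_1]$ and $\Gamma<w_1$ everywhere. Thus $G<0$ away from $q$, and $\delta_q$ is the only minimizer. Together with \eqref{rs}, this proves (a).

Next consider RS equilibria with high $w$, along a sequence $p\to\infty$. Theorem~\ref{t1} and Step 2 of its proof give $q\le0.61w$ and $\beta^2w^p=O(\ln p)$. Hence $a\to0$, and both $K$ and $D$ equal $\beta^2w^p/2+o(1)$.

By \eqref{high}, $\mu\ge cp$, so $\nu_h(|U|<1)\le Ce^{2|h|-cp}$. It follows that $w^p\to1$ and that $\nu_h$ tends in probability to $\nu_\infty=\rho(\,\cdot\mid|U|=1)$. Thus $\E k\to A$. Also $I_h$ is at most the entropy of $\nu_h$, whose mean tends to $S$. Now \eqref{K} and \eqref{D} give
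\[
A-o(1)\le\beta^2/2\le S+o(1).
\]
This proves (b) and the second half of (c). The first half of (c) and the limit in (d) are proved in Appendix~D.
\end{proof}

As examples take the two quadrupoles of \cite{SC}. For angular momentum $1$ the normalized spectrum is $(1,-\frac12,-\frac12)$, so $A=\ln3$ and $S=0$. At large $p$ the system passes directly from the high-temperature phase to the glass and loses almost all of its entropy in one step. This differs from the scenario $m_1=1$ proposed in \cite{TSC} for $p\ge4$, in which $w$ is continuous.

For angular momentum $2$ the spectrum is $(1,1,-\frac12,-\frac12,-1)$, so $A=\ln\frac53\approx0.51$ and $S=\Sigma(\frac13)\approx0.64$. At large $p$ there is first a transition between two RS phases, near $\beta^2=2A$. Replica symmetry breaks only near $\beta^2=2S$.

\section{Conclusions}

The absence of reflection symmetry cannot produce continuous replica symmetry breaking at arbitrary $p$. Beyond an absolute threshold, a solution of the RS equations with $\lambda=0$ is never an equilibrium state of a traceless operator, whatever the value of $m_1(T_0)$. In this respect an asymmetric operator differs from an Ising spin in an external field.

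For a fixed non-Ising operator at large $p$, the first transition has a latent heat. It leads directly to broken replica symmetry when $A>S$, which includes every operator whose extreme eigenvalues are not opposite. It leads to a second RS phase when $A<S$.

The proof does not give a numerical value of $p_*$. The continuous transition found numerically at $p=3$ \cite{TSC} indicates that $p_*\ge4$. The optimal value, the borderline case $A=S$, and the number of steps of replica symmetry breaking in the glass are not determined here.

\appendix
\section*{Appendix A}

We prove Lemma~\ref{l2}. Let $\Psi^0$ and $\alpha^0$ correspond to $\delta_q$. With a Brownian motion $B$, define
\[
dX=\xi''\alpha^0M_s\,ds+\sqrt{\xi''}\,dB,\qquad X_0=0,\qquad M_s=\Psi^0_h(s,X_s),
\]
and put $\Gamma(s)=\E M_s^2$. It\^o's formula gives $dM_s=\sqrt{\xi''}\,\Psi^0_{hh}\,dB$. So $M_s$ is a martingale and $\Gamma'=\xi''\E(\Psi^0_{hh})^2$.

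The variable $X_q$ has the law of $h$. For $s\le q$, $M_s$ and $\Psi^0_{hh}$ are conditional expectations of $M$ and $\chi$. For $s\ge q$, the equation for $X$ is the innovation form of the filtering equation for $U\sim\nu_h$, observed in Gaussian noise with signal-to-noise ratio $\xi'(s)-a$. There $M_s$ and $\Psi^0_{hh}$ are the posterior mean and variance. The mean posterior variance equals $2I_h'$ \cite{GSV}. The stated properties of $\Gamma$ follow from these facts and Jensen's inequality.

For \eqref{tangent} it suffices, by continuity, to take $\zeta$ with finitely many atoms. Fix $s_1$ larger than $q$ and all the atoms, and let
\[
dY=\xi''\alpha M_s\,ds+\sqrt{\xi''}\,dB,\qquad Y_0=0 .
\]
By \eqref{pde}, the drift of $\Psi(s,Y_s)$ is $\xi''\alpha(M_s\Psi_h-\frac12\Psi_h^2)\le\frac12\xi''\alpha M_s^2$. Hence
\[
\Psi(0,0)\ge\E\Psi(s_1,Y_{s_1})-\frac12\int_0^{s_1}\xi''\alpha\,\Gamma\,ds,
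\]
with equality for $\zeta=\delta_q$. The function $\Psi(s_1,\cdot)=\Psi^0(s_1,\cdot)$ is convex, so
\[
\E\Psi(s_1,Y_{s_1})-\E\Psi(s_1,X_{s_1})\ge\E M_{s_1}(Y_{s_1}-X_{s_1})=\int_0^{s_1}\xi''(\alpha-\alpha^0)\Gamma\,ds .
\]
Since $(p-1)\xi'=s\xi''$, we obtain
\[
P(w,\zeta)-P(w,\delta_q)\ge\frac12\int_0^{s_1}\xi''(\alpha-\alpha^0)(\Gamma-s)\,ds=-\int G\,d\zeta .
\]

Finally let $u\ge q$, $\gamma=\xi'(u)-a$, and $Z=\av{e^{\sqrt\gamma z'U-\gamma U^2/2}}$. Then
\[
P\bigl(w,m_1\delta_q+(1-m_1)\delta_u\bigr)=P(w,\delta_q)+\frac1{m_1}\E\ln\E_{z'}Z^{m_1}+\frac{1-m_1}{2}\int_q^us\xi''\,ds .
\]
The function $Z$ is the density of the channel output with respect to the standard Gaussian law. Therefore $\E_{z'}Z=1$ and $\E_{z'}Z\ln Z=\frac12\gamma\av{U^2}-I_h(\gamma)$. The derivative of the last display at $m_1=1$ is thus
\begin{equation}\label{GI}
\frac12\int_q^u\xi''\bigl(\E\av{U^2}-s\bigr)ds-\E I_h(\gamma)=G(u).
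\end{equation}
If $m_1=1$ is a minimum, this derivative is nonpositive. \qed

\section*{Appendix B}

We continue Step 1 of Theorem~\ref{t1} under the assumption $a(1-q)/K\to0$. Then $D=(1-o(1))K$. By \eqref{D}, $K\le\ln(1+2\mu)$ for large $p$, and by \eqref{Kc}, $\mu\to\infty$. Also, by \eqref{Kmu},
\[
1-q\ge\frac{1-q^{p-1}}{p-1}=\frac{2\mu}{(p-1)(a+2\mu)}\ge\frac{K}{a+2\mu}.
\]
So $a/(a+2\mu)\to0$, and we may assume $a\le\mu$.

\emph{Concentration near $\pm1$.} We have $\E\Phi=\mu+a(1-q)-\E k$, so $|\E\Phi-\mu|\le K$. The Poincar\'e inequality gives $\operatorname{Var}\Phi\le aq\le\mu$. The event
\[
\mathcal B=\bigl\{|h|>\mu^{3/4}\ \text{or}\ |\Phi-\E\Phi|>\mu^{3/4}\bigr\}
\]
therefore has probability at most $2\mu^{-1/2}$. Outside $\mathcal B$ the roots in \eqref{ell} satisfy $u_\pm\to\pm1$ uniformly.

Let $\sigma=\pm1$ label the root nearer to $U$, and let $W=U-u_\sigma$. Outside $\mathcal B$ the other root is at distance at least $\frac12$ from $U$, so $|W|\le2|\ell|/\mu$. Since $-\ell e^\ell\le1/e$, we have $\av{|\ell|}\le k+2/e$. Hence
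\begin{equation}\label{W}
\E\bigl[\sqrt\mu\,\av{|W|};\mathcal B^c\bigr]\le\frac{2(K+1)}{\sqrt\mu}\to0 .
\end{equation}
In particular $\av{|U-\sigma|}\to0$ in probability. Since $M\to\sqrt{q_\infty}$, it follows that, in probability,
\[
n_h:=\nu_h(\sigma=-1)\to n:=\tfrac12\bigl(1-\sqrt{q_\infty}\bigr)<0.11 .
\]

\emph{Upper bound on $K$.} For $r>0$ let $v(y)=y^2/2$ if $|y|\le r$, and $v(y)=r|y|-r^2/2$ otherwise. This function is $r$-Lipschitz and does not exceed $y^2/2$. For any $X$ independent of $z'$, the differential entropy of $X+z'$ is at most $\E v(X+z')+\ln\int e^{-v}$. It thus exceeds the entropy of $z'$ by at most $r\E|X|+\delta_r$, where
\[
\delta_r=\ln\Bigl((2\pi)^{-1/2}\int e^{-v}\Bigr)\to0\qquad(r\to\infty).
\]
Apply this to $X=\sqrt{2\mu}\,W$. The chain rule for information, and the fact that conditioning on $\sigma$ lowers entropy, give
\[
I_h(2\mu)\le\Sigma(n_h)+r\sqrt{2\mu}\,\av{|W|}+\delta_r .
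\]
On $\mathcal B$ we use instead the capacity bound and Jensen's inequality:
\[
\E[I_h(2\mu);\mathcal B]\le\tfrac12\Pr(\mathcal B)\ln\bigl(1+2\mu/\Pr(\mathcal B)\bigr)\to0 .
\]
Letting $p\to\infty$ and then $r\to\infty$, we get from \eqref{D} and \eqref{W}
\begin{equation}\label{up}
\limsup K\le\Sigma(n).
\end{equation}

\emph{Lower bound on $K$.} Fix a small $\eta>0$. On $\{U<u_-\}$ we have $\rho\le\nu_h$ by \eqref{ell}. Since $\tr U=0$,
\[
(1-\eta-u_-)\,\rho(U\ge1-\eta)\le\tr(U-u_-)_+=|u_-|+\tr(u_--U)_+\le|u_-|+\av{|W|}.
\]
Choosing a typical $h$ gives $\rho(U\ge1-\eta)\le(2-\eta)^{-1}+o(1)$. On the other hand, $\nu_h(U\ge1-\eta)\to1-n>0.89$ in probability.

The relative entropy $k$ is at least the relative entropy of the two laws of the indicator of $\{U\ge1-\eta\}$. Letting $p\to\infty$ and then $\eta\to0$, we obtain
\[
\liminf K\ge\liminf\E k\ge\ln2-\Sigma(n).
\]
With \eqref{up} this gives $\Sigma(n)\ge\frac12\ln2$. But $\Sigma(n)<\Sigma(0.11)<\frac12\ln2$, a contradiction. \qed

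\section*{Appendix C}

We continue Step 1 of Theorem~\ref{t1} under the assumption $a(1-q)\ge cK$. By \eqref{Kc}, $a(1-q)\ge c$. By \eqref{AT}, $a(1-q)^2\le a\E\chi^2\le1/(p-1)$. Therefore
\[
1-q\le C/p,\qquad a\ge cp,\qquad \E M\to1 .
\]
Put $L=\sqrt{2\ln p}$, and let $\varphi$ and $Q$ be the density and the upper tail of $z$.

\emph{Lower bound on $\mu/\sqrt a$.} Convexity gives $\Phi(0)\le\E\Phi\le\mu+K$, and $\Phi(-3\mu/2)>0$ by \eqref{pos}. Since $M=\Phi'$ is increasing and $K/\mu\to0$,
\begin{equation}\label{flip}
M(h)\le\tfrac23+o(1)<0.7\qquad\text{for }h\le-3\mu/2 .
\end{equation}
By \eqref{AT} and Chebyshev's inequality, $Q\bigl(3\mu/(2\sqrt a)\bigr)\le C/p$. Hence
\begin{equation}\label{lb}
\mu/\sqrt a\ge\bigl(\tfrac23-o(1)\bigr)L .
\end{equation}

\emph{Upper bound on $\mu/\sqrt a$.} Regard $M$, $\chi$ and $k$ as functions of $z$, so that $dM=\sqrt a\,\chi\,dz$. We shall estimate
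\[
\Theta:=\int\varphi\,dM=\sqrt a\,(1-q)\ge c/\sqrt a .
\]
The function $j=k-\mu\chi=hM+\mu M^2-\Phi$ satisfies
\begin{equation}\label{j}
-\mu\chi\le j\le k,\qquad dj=(h+2\mu M)\,dM .
\end{equation}

We choose two reference points. By \eqref{K} and \eqref{AT}, there is $z_1\in[0,1]$ with
\[
k(z_1)\le CK,\qquad \chi(z_1)\le C/\sqrt{pa}.
\]
The set of $y$ with $L/p\le\Pr(z<y)\le2L/p$ has Gaussian measure $L/p$. By \eqref{AT}, it contains a point $z_2<0$ with $\chi(z_2)^2\le2/(La)$.

Chebyshev's inequality and monotonicity give $M(z_2)\ge\E M-\sqrt{2/L}=1-o(1)$. So for $z\ge z_2$ we have $M\ge1-o(1)$, and $h>-3\mu/2$ by \eqref{flip}. Consequently
\[
dj\ge\tfrac13\mu\,dM\quad(z\ge z_2),\qquad dj\ge(2-o(1))\mu\,dM\quad(z\ge0).
\]

Split the integral $\Theta$ into three parts. The set $\{z<z_2\}\cup\{z>L\}$ has probability at most $(2L+1)/p$. By the Cauchy--Schwarz inequality and \eqref{AT}, it contributes $O(\sqrt L/p)$.

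By \eqref{j} and \eqref{Kmu}, the interval $[z_2,z_1]$ contributes at most
\[
M(z_1)-M(z_2)\le\frac3\mu\bigl[k(z_1)+\mu\chi(z_2)\bigr]=O\Bigl(\frac1p\Bigr)+O\Bigl(\frac1{\sqrt{La}}\Bigr).
\]

On $[z_1,L]$ we use the Mills bound $\varphi\le(1+L)Q$. Fubini's theorem gives
\[
\int_{z_1}^\infty Q\,dj=\E[j(z)-j(z_1);\,z>z_1]\le K+\mu\chi(z_1).
\]
By \eqref{Kmu}, this interval therefore contributes at most
\[
\frac{(1+L)[K+\mu\chi(z_1)]}{(2-o(1))\mu}\le(1+o(1))\frac Lp+O\Bigl(\frac L{\sqrt{pa}}\Bigr).
\]

The terms containing $1/\sqrt a$ are $o(\Theta)$. Adding the three parts, we find $\Theta\le(1+o(1))L/p$. Then $p(1-q)=p\Theta/\sqrt a=O(L/\sqrt p)\to0$, and so
\[
2\mu=a(q^{1-p}-1)=(1+o(1))\,ap(1-q).
\]
It follows that $\mu/\sqrt a=(\frac12+o(1))p\Theta\le(\frac12+o(1))L$. This contradicts \eqref{lb}. \qed

\section*{Appendix D}

\emph{The second RS phase.} Let $A<S$ and $\beta^2\le2S-\varepsilon$. Take any $w\le1$ for which $\beta^2w^p$ is bounded below by a positive constant. By \eqref{high}, this includes all high maximizers.

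Let $I_\infty$ be the mutual information for the law $\nu_\infty$. Choose $\gamma_0$ with $I_\infty(\gamma_0)>S-\varepsilon/4$, and put $\eta=I_\infty'(\gamma_0)>0$. The variance of $\nu_\infty$ is at least $2\eta$.

Uniformly in $q\in[0,1-\eta]$ we have $a\to0$ and $\mu\to\infty$. Hence $\nu_h\to\nu_\infty$ and $\E M^2\le1-2\eta+o(1)$. So some $q$ in this interval solves $q=\E M^2$. Apply Lemma~\ref{l2} at this $q$.

On $[0,1-\eta]$ we have $\Gamma'\le\xi''<1$. If $s\ge1-\eta$ and $\xi'(s)-a\le\gamma_0$, the concavity of $I_h$ gives $\Gamma(s)\le1-2\eta+o(1)<s$. Thus $G(u)<0$ whenever $u\ne q$ and $\xi'(u)-a\le\gamma_0$. For larger $u$, \eqref{GI} gives
\[
G(u)\le\frac12\int_0^1\xi''(1-s)\,ds-\E I_h(\gamma_0)\le\frac{\beta^2}2-S+\frac\varepsilon4+o(1)<0 .
\]
By \eqref{tangent}, $\delta_q$ is the only minimizer. This completes (c).

The same argument at $w=1$ shows that, for fixed $\beta^2\in(2A,2S)$,
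\[
f\ge P(1,\delta_q)=\beta^2/2-A+o(1).
\]
A low maximizer would force $f\to0$. Therefore $\limsup\beta_c^2\le2A$ when $A<S$.

\emph{Lower bound on $\beta_c$.} Consider high maximizers along a sequence with $\beta$ bounded. By \eqref{high}, $w\to1$. In the restricted trace of \eqref{restr} with $\delta\to0$, all but a vanishing fraction of the spins thus equal $\pm1$.

Write this trace as a sum $Z=\sum_iZ_i$ over strings of distinct eigenvalues. For $0<m\le1$ we have $\E\ln Z\le m^{-1}\ln\sum_i\E Z_i^m$, which gives
\[
0\le f\le\frac{m\beta^2}2+\frac{\psi(m)}m+o(1).
\]
Hence $\liminf\beta_c^2\ge\sup_m[-2\psi(m)/m^2]$. The supremum is at least $-2\psi(1)=2A$, and it is infinite if $\rho_-=0$. This proves (d) for $A<S$ and for $\rho_-=0$.

\emph{Upper bound on $\beta_c$ for $A\ge S>0$.} The function $-2\psi(m)/m^2$ tends to $-\infty$ as $m\to0$, and its derivative at $m=1$ is $2(S-A)\le0$. Its maximum is therefore attained at a point $m$ with $m\psi'=2\psi$. Put $n=\rho_-^m/(\rho_+^m+\rho_-^m)$, so that $\Sigma(n)=\psi-m\psi'=-\psi$.

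Each string of $\pm1$ with a fraction $n$ of minus signs has weight $e^{N\psi'+o(N)}$. Greedy selection gives $e^{N[\Sigma(n)-\Sigma(\delta/2)]+o(N)}$ such strings whose mutual overlaps have modulus at most $1-\delta$. Their energies have correlations at most $(1-\delta)^p$. Compare their maximum with that of independent Gaussian variables by the Sudakov--Fernique inequality. Letting $p\to\infty$ and then $\delta\to0$, we obtain
\[
\liminf f\ge\beta\sqrt{2\Sigma(n)}+\psi'=\beta\sqrt{-2\psi}+2\psi/m .
\]
This is positive for $\beta^2>-2\psi/m^2$, which excludes a low maximizer and completes (d). \qed

\end{document}
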